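\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem*{known}{Theorem 0}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title[The optimal deformation theorem]{The optimal deformation theorem for Bridgeland stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The effective deformation theorem of Bayer--Macr\`i--Stellari and Bayer deforms a
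stability condition $\sigma$ as long as a fixed supporting quadratic form stays
negative definite on the kernel of the central charge. We determine the largest
domain over which $\sigma$ is guaranteed to deform, given the classes and phases of
its stable objects. It is cut out by conditions on single stable objects and on
pairs of them. It is contractible, it contains the domains given by all quadratic
forms, and in general it is strictly larger than their union. We also give a sharp
constraint on the classes of semistable objects after the deformation. Finally, we
show that the best constant in the support property equals the distance to the
boundary of the stability manifold, and that every connected component of this
manifold is Stein.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cD\neq0$ be a triangulated category and $v\colon K(\cD)\to\Lambda$ a
homomorphism to a free abelian group of finite rank. Fix a Euclidean norm on
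$\Lambda_\R$, and give $\Hom(\Lambda,\C)$ the dual Hermitian norm. We use the
terminology of \cite{Bay19} and write $Z(E)$ for $Z(v(E))$. For a pre-stability
condition $\sigma=(Z,\cP)$ put
\[
c(\sigma)=\inf\bigl\{|Z(E)|/\|v(E)\| : E\text{ is $\sigma$-semistable}\bigr\}.
\]
It is a \emph{stability condition} if $c(\sigma)>0$. This is the support property
of \cite{KS08}. Equivalently \cite[Lemma A.4]{BMS16}, some quadratic form $Q$ on
$\Lambda_\R$ \emph{supports} $\sigma$: it is negative definite on $\ker Z$ and
non-negative on the classes of semistable objects. Let $\Stab_\Lambda(\cD)$ be the
space of stability conditions and $\cZ\colon\Stab_\Lambda(\cD)\to\Hom(\Lambda,\C)$
the map $(Z,\cP)\mapsto Z$.

\subsection{Known results}
Bridgeland proved that $\cZ$ is a local homeomorphism
\cite[Theorems 1.2 and 7.1]{Bri07}. The effective version is the following.

\begin{known}[{\cite[Proposition A.5]{BMS16}, \cite[Theorem 1.2]{Bay19}}]
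Let $Q$ support $\sigma=(Z,\cP)$. Let $U_Q$ be the connected component containing
$Z$ of the set of $W$ such that $Q$ is negative definite on $\ker W$. Let
$U_{\sigma,Q}$ be the connected component of $\cZ^{-1}(U_Q)$ containing $\sigma$.
Then $U_{\sigma,Q}\to U_Q$ is a covering, and $Q$ supports every point of
$U_{\sigma,Q}$.
\end{known}

Theorem 0 was extended to families in \cite[Theorem 22.2]{BLM21}, with the same
domain $U_Q$. It is the form used in current work such as \cite{Che26}, and to my
knowledge it is the strongest general deformation theorem available. A related
result of Li \cite[Proposition 2.16]{Li25} interpolates between two given stability
conditions: if their central charges have the same imaginary part and their
slicings are at distance less than $1$, they are joined by a straight segment.

\subsection{New results}
Fix $\sigma=(Z,\cP)\in\Stab_\Lambda(\cD)$. Its \emph{spectrum} is
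\[
S=\{(v(E),\phi(E)) : E\text{ is $\sigma$-stable}\}\subset\Lambda\times\R .
\]
Write $x=(v_x,\phi_x)$ for $x\in S$, and $x[1]=(-v_x,\phi_x+1)$. A \emph{grading}
of $W\in\Hom(\Lambda,\C)$ is a function $\psi\colon S\to\R$ with
$W(v_x)\in\R_{>0}\,e^{i\pi\psi_x}$ and $\psi_{x[1]}=\psi_x+1$ for all $x$. For
example, $\phi$ is a grading of $Z$. Put
\[
\mu(W)=\inf_{x\in S}\frac{|W(v_x)|}{\|v_x\|},\qquad
\delta(\psi)=\sup\{\psi_x-\psi_y : x,y\in S,\ \phi_x\le\phi_y\}\in[0,\infty].
\]
Thus $\delta(\psi)$ measures how far $\psi$ reverses the original order of the
phases. Define
\[
\Omega_\sigma=\{(W,\psi) : \psi\text{ is a grading of }W,\ \ \mu(W)>0,\ \ \delta(\psi)<1\},
\]
with the metric $\|W-W'\|+\sup|\psi-\psi'|$. This space depends only on $S$.

A path $W_t$ starting at $Z$ with $\mu(W_t)>0$ for all $t$ has gradings $\psi^t$,
obtained by continuing each phase from $\psi^0_x=\phi_x$. We call the path
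\emph{admissible} if moreover $\delta(\psi^t)<1$ for all $t$.

For $\tau\in\Stab_\Lambda(\cD)$, let $\phi^\pm_\tau(E)$ be the largest and smallest
Harder--Narasimhan (HN) phases of $E$. Put
\begin{gather*}
\Delta(\tau)=\sup\{\phi^+_\tau(E)-\phi^-_\tau(F) : E,F\text{ are $\sigma$-stable},\
\phi(E)\le\phi(F)\},\\
N_\sigma=\{\tau\in\Stab_\Lambda(\cD):\Delta(\tau)<1\}.
\end{gather*}

\begin{main}[Deformation]\label{A}
The set $N_\sigma$ is open and contractible. There is a homeomorphism
$\Psi\colon N_\sigma\to\Omega_\sigma$, commuting with the projections to
$\Hom(\Lambda,\C)$, with $\Psi(\sigma)=(Z,\phi)$. In particular, every admissible
path lifts uniquely to a path of stability conditions starting at $\sigma$, and the
lift lies in $N_\sigma$.
\end{main}

A pair $(x,y)\in S^2$ is \emph{crossed} for $\psi$ if $\phi_x\le\phi_y$ and
$\psi_x\ge\psi_y$. This includes the pairs $(x,x)$. A \emph{two-body class} for
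$\psi$ is a vector $av_x+bv_y$ with $(x,y)$ crossed and $a,b\in\R_{\ge0}$.

\begin{main}[Support after deformation]\label{B}
Let $\tau=(W,\cQ)\in N_\sigma$ and $\Psi(\tau)=(W,\psi)$.
\begin{enumerate}
\item The class of every $\tau$-semistable object of phase $\theta$ is a finite sum
of two-body classes $u$, each satisfying $W(u)\in\R_{>0}\,e^{i\pi\theta}$.
\item $c(\tau)\ge\mu(W)\cos\bigl(\pi\delta(\psi)/2\bigr)$.
\item $\Delta(\tau)=\delta(\psi)$, and the distance between the slicings is
$d(\cP,\cQ)=\sup_x|\psi_x-\phi_x|$.
\end{enumerate}
\end{main}

These two theorems strengthen the two assertions of Theorem 0. We have
$U_{\sigma,Q}\subset N_\sigma$ for every $Q$ supporting $\sigma$
(Corollary \ref{cones}), and $N_\sigma$ can contain a non-empty open set that meets
no $U_{\sigma,Q}$ (Example \ref{example}). The next theorem shows that the domain
cannot be enlarged using only the classes and phases of the stable objects.

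\begin{main}[Optimality]\label{C}
For every $(\cD,v,\sigma)$ there are a triangulated category $\cD^\sharp$, a
homomorphism $K(\cD^\sharp)\to\Lambda$, and
$\sigma^\sharp\in\Stab_\Lambda(\cD^\sharp)$ with the same central charge and the
same spectrum as $\sigma$, such that:
\begin{enumerate}
\item $N_{\sigma^\sharp}\cong\Omega_\sigma$ is an entire connected component of
$\Stab_\Lambda(\cD^\sharp)$. Hence a path starting at $Z$ lifts to a path starting
at $\sigma^\sharp$ if and only if it is admissible.
\item For every $\tau\in N_{\sigma^\sharp}$, every pair $(x,y)$ crossed for the
grading of $\Psi(\tau)$, and all integers $a,b\ge1$, there is a $\tau$-semistable
object of class $av_x+bv_y$.
\end{enumerate}
\end{main}

For a particular category, the component of $\sigma$ may be larger than $N_\sigma$.
Our last theorem concerns the whole component, for every category. Let
$\rho(\sigma)$ be the supremum of the $R$ such that $\cZ$ has a continuous section
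through $\sigma$ over the open ball of radius $R$ about $Z$.

\begin{main}[Exact radius and the Stein property]\label{D}
For every $\sigma\in\Stab_\Lambda(\cD)$ we have $\rho(\sigma)=c(\sigma)$. The
function $-\log c$ is plurisubharmonic, and every connected component of
$\Stab_\Lambda(\cD)$ is a Stein manifold.
\end{main}

In particular $H_i(\Stab_\Lambda(\cD),\Z)=0$ for $i>\operatorname{rk}\Lambda$, by
\cite{AF59}.

\subsection{Method}
We prove Theorem \ref{B} first, as an a priori estimate, and deduce
Theorem \ref{A} by an open-and-closed argument. The main step is Lemma \ref{key},
whose inequality for partial sums plays the role of the HN polygon in \cite{Bay19}.
Theorem 0 is used as an input only for the form
$|Z(u)|^2-c(\sigma)^2\|u\|^2$, to deform over small balls. The descent to
Jordan--H\"older factors in Section \ref{sec:stein} adapts the wall-crossing
induction of \cite[Appendix A]{BMS16} and \cite[\S6]{Bay19}.

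\section{Preliminaries}

We use the following standard facts.

\smallskip\noindent\textbf{(P1)} If $\Hom(E,F)\ne0$ then $\phi^-(E)\le\phi^+(F)$.
For an interval $I$, the subcategory $\cP(I)$ of objects with all HN phases in $I$
is closed under extensions and direct summands.

\smallskip\noindent\textbf{(P2)} The distance $d(\cP,\cQ)$ is the supremum of
$|\phi^\pm_\cP(E)-\phi^\pm_\cQ(E)|$ over $E\neq0$. If
$\cP(\phi)\subset\cQ[\phi-r,\phi+r]$ for all $\phi$, then $d(\cP,\cQ)\le r$
\cite[Lemma 6.1]{Bri07}. Two stability conditions with the same central charge and
$d<1$ are equal \cite[Lemma 6.4]{Bri07}. The topology of $\Stab_\Lambda(\cD)$ is
induced by $d$ and $\cZ$. It is Hausdorff, so a lift of a path is determined by its
initial point.

\smallskip\noindent\textbf{(P3)} Let $\ell>0$ be the least norm of a non-zero
vector of $\Lambda$. Every $\sigma$-semistable $E$ has $|Z(E)|\ge\ell c(\sigma)$.
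So the abelian categories $\cP(\phi)$ have finite length, and by the triangle
inequality $c(\sigma)$ can be computed on stable objects. Refining the HN
filtration of $G\ne0$ gives a \emph{stable filtration}
\[
0=G_0\to G_1\to\dots\to G_k=G,
\]
whose successive cones $A_1,\dots,A_k$ are stable, with
$\phi(A_1)\ge\dots\ge\phi(A_k)$. The cone $H_j$ of $G_j\to G$ is an iterated
extension of $A_{j+1},\dots,A_k$. The maps $A_1\to G$ and $G\to A_k$ are non-zero,
because $\Hom(A_1,H_1[-1])=0=\Hom(G_{k-1}[1],A_k)$.

\smallskip\noindent\textbf{(P4)} If finitely many non-zero complex numbers $z_j$
have phases in a closed interval of length $L<1$, then their sum has a phase in the
same interval, and
\[
\Bigl|\sum z_j\Bigr|\ge\cos(\pi L/2)\sum|z_j|.
\]
Here and below, phases are arguments divided by $\pi$.

\begin{lemma}\label{ball}
We have $\rho\ge c$, and $c$ is continuous on $\Stab_\Lambda(\cD)$.
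\end{lemma}

\begin{proof}
The form $Q(u)=|Z(u)|^2-c(\sigma)^2\|u\|^2$ supports $\sigma$, and it is negative
definite on $\ker W$ whenever $\|W-Z\|<c(\sigma)$. Theorem 0 gives a section
$W\mapsto\tau_W$ through $\sigma$ over this ball. Since $Q$ supports $\tau_W$, we
have $c(\tau_W)\ge c(\sigma)-\|W-Z\|$. If $\|W-Z\|<c(\sigma)/2$, then $Z$ lies in
the corresponding ball for $\tau_W$, and the two sections agree on the intersection
of the balls. Exchanging roles gives $|c(\tau_W)-c(\sigma)|\le\|W-Z\|$.
\end{proof}

\section{The space $\Omega_\sigma$}

Let $(W,\psi)\in\Omega_\sigma$ and put $h=\psi-\phi$. This function on $S$ is
invariant under the shift. Given $x,y\in S$, shift $y$ so that
$\phi_x\le\phi_y<\phi_x+1$. Then
$h_x-h_y=(\psi_x-\psi_y)+(\phi_y-\phi_x)<\delta(\psi)+1$. Hence
\begin{equation}\label{osc}
\sup h-\inf h\le1+\delta(\psi)<2 .
\end{equation}
In particular the metric on $\Omega_\sigma$ is finite. The functions $\mu$ and
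$\delta$ are Lipschitz for this metric.

\begin{lemma}\label{omega}
The projection $\Omega_\sigma\to\Hom(\Lambda,\C)$ is a local homeomorphism. A path
starting at $Z$ is admissible if and only if it lifts to a path in $\Omega_\sigma$
starting at $(Z,\phi)$. The space $\Omega_\sigma$ is contractible.
\end{lemma}

\begin{proof}
Let $(W,\psi)\in\Omega_\sigma$, and suppose $\|W'-W\|=\mu(W)\sin\pi\eta$ with
$0\le\eta<\frac12$. Then $|W'(v_x)/W(v_x)-1|\le\sin\pi\eta$ for all $x$. So
\begin{equation}\label{section}
\psi'_x=\psi_x+\tfrac1\pi\Arg\bigl(W'(v_x)/W(v_x)\bigr)
\end{equation}
is a grading of $W'$ with $\sup|\psi'-\psi|\le\eta$. It is the only grading of $W'$
with $\sup|\psi'-\psi|<1$. We have $\mu(W')>0$ and
$\delta(\psi')\le\delta(\psi)+2\eta$. Thus $s(W')=(W',\psi')$ defines a section
$s\colon B\to\Omega_\sigma$ over a small open ball $B$ about $W$. The same
estimate, applied at each point of $B$, shows that $s$ is continuous. The
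uniqueness of $\psi'$ shows that $s(B)$ is open. This proves the first assertion.
The second follows, because continuation of phases along a path is locally given by
\eqref{section}.

We contract $\Omega_\sigma$ in two steps. The function
$\alpha=\frac12(\sup h+\inf h)$ is continuous on $\Omega_\sigma$. The homotopy
$(e^{-i\pi t\alpha}W,\psi-t\alpha)$, $0\le t\le1$, preserves $\mu$ and $\delta$,
and retracts $\Omega_\sigma$ onto $\{\alpha=0\}$. On this subset
$r:=\sup|\psi-\phi|<1$, by \eqref{osc}.

For $(W,\psi)$ with $\alpha=0$, put $W_t=(1-t)Z+tW$. By (P4), $W_t(v_x)$ has a
unique phase $\psi^t_x$ between $\phi_x$ and $\psi_x$, and
\[
\mu(W_t)\ge\cos(\pi r/2)\min\{\mu(Z),\mu(W)\}>0 .
\]
If $\phi_x\le\phi_y$, then $\psi_x-\phi_y\le r$ and $\phi_x-\psi_y\le r$. Therefore
\[
\psi^t_x-\psi^t_y\le\max\{\phi_x,\psi_x\}-\min\{\phi_y,\psi_y\}
\le\max\{\delta(\psi),r\}<1,
\]
and $(W_t,\psi^t)\in\Omega_\sigma$. Finally,
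$\psi^t_x=\phi_x+\frac1\pi\Arg(W_t(v_x)/Z(v_x))$. Locally in $(W,\psi)$, these
ratios stay in a compact subset of $\C\setminus\R_{\le0}$ independent of $x$ and
$t$, and they depend continuously on $(t,W)$, uniformly in $x$. So $(W_t,\psi^t)$
is a continuous contraction to $(Z,\phi)$.
\end{proof}

\section{Proof of Theorem \ref{B}}

We first define $\Psi$. Let $\tau=(W,\cQ)\in N_\sigma$ and write
$\Delta=\Delta(\tau)$. For a $\sigma$-stable object $E$, the interval
$[\phi^-_\tau(E),\phi^+_\tau(E)]$ has length at most $\Delta<1$. Apply (P4) to the
$\tau$-HN factors of $E$. We find that $W(E)$ has a unique phase $\psi(E)$ in this
interval, and that
\[
|W(E)|\ge\cos(\pi\Delta/2)\,c(\tau)\,\|v(E)\|.
\]
If $E,F$ are $\sigma$-stable with $\phi(E)\le\phi(F)$, then
$\psi(E)-\psi(F)\le\Delta$. In particular, if they have the same class and the same
phase, then $\psi(E)-\psi(F)$ is an even integer of absolute value less than $1$,
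hence zero. So $\psi$ is a well-defined grading of $W$, with $\mu(W)>0$ and
$\delta(\psi)\le\Delta$. We set $\Psi(\tau)=(W,\psi)\in\Omega_\sigma$. Clearly
$\Psi(\sigma)=(Z,\phi)$.

\begin{lemma}\label{key}
Let $G$ be $\tau$-semistable of phase $\theta$, and let $A_1,\dots,A_k$ be the
factors of a stable filtration of $G$ with respect to $\sigma$. Put
$s_j=\operatorname{Im}\bigl(e^{-i\pi\theta}W(A_j)\bigr)$. Then:
\begin{enumerate}
\item $|\psi(A_j)-\theta|<1$, so $s_j$ has the same sign as $\psi(A_j)-\theta$;
\item $s_1+\dots+s_j\le0$ for all $j$, with equality for $j=k$;
\item $\psi(A_1)\le\theta\le\psi(A_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The non-zero maps $A_1\to G$ and $G\to A_k$ give
$\phi^-_\tau(A_1)\le\theta\le\phi^+_\tau(A_k)$. Since
$\phi(A_k)\le\phi(A_j)\le\phi(A_1)$, the definition of $\Delta$ gives
\[
\phi^+_\tau(A_j)\le\phi^-_\tau(A_1)+\Delta<\theta+1,\qquad
\phi^-_\tau(A_j)\ge\phi^+_\tau(A_k)-\Delta>\theta-1 .
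\]
Thus every $A_j$ lies in $\cQ(\theta-1,\theta+1)$, which proves (1).

The objects $G_j$ and $H_j$ of (P3) are iterated extensions of the $A_i$, so they
too lie in $\cQ(\theta-1,\theta+1)$. In the triangle $H_j[-1]\to G_j\to G$, both
outer terms then have $\tau$-phases at most $\theta$. Hence
$G_j\in\cQ(\theta-1,\theta]$, and
\[
s_1+\dots+s_j=\operatorname{Im}\bigl(e^{-i\pi\theta}W(G_j)\bigr)\le0 .
\]
Equality holds for $G_k=G$. This proves (2). It follows that $s_1\le0\le s_k$,
which together with (1) gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) Keep the notation of Lemma \ref{key}. There are numbers $t_{ij}\ge0$, indexed
by the pairs $i<j$ with $s_i<0<s_j$, such that
\[
\sum_jt_{ij}=|s_i|\quad\text{when }s_i<0,\qquad
\sum_it_{ij}=s_j\quad\text{when }s_j>0 .
\]
To construct them, go through the indices in increasing order, and match each
positive $s_j$ against what is left of the earlier negative terms. The amount left
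is $-(s_1+\dots+s_{j-1})$, which is at least $s_j$ by Lemma \ref{key}(2). Nothing
is left at the end, since the total sum is zero. Therefore
\[
v(G)=\sum_{s_j=0}v(A_j)+\sum_{t_{ij}>0}u_{ij},\qquad
u_{ij}=t_{ij}\Bigl(\frac{v(A_i)}{|s_i|}+\frac{v(A_j)}{s_j}\Bigr).
\]
If $s_j=0$, then $v(A_j)$ is a two-body class and $\psi(A_j)=\theta$. If
$t_{ij}>0$, then $\phi(A_j)\le\phi(A_i)$ and $\psi(A_i)<\theta<\psi(A_j)$. So
$u_{ij}$ is a two-body class, and the interval $[\psi(A_i),\psi(A_j)]$ contains
$\theta$ and has length at most $\delta(\psi)<1$. By (P4), $W(u_{ij})$ is non-zero
with a phase in this interval. By construction $e^{-i\pi\theta}W(u_{ij})$ is real,
so that phase is $\theta$.

(2) Put $c_0=\mu(W)\cos(\pi\delta(\psi)/2)$. By (P4), a two-body class
$u=av_x+bv_y$ satisfies
\[
|W(u)|\ge\cos(\pi\delta(\psi)/2)\bigl(a|W(v_x)|+b|W(v_y)|\bigr)\ge c_0\|u\|.
\]
In the decomposition $v(G)=\sum u$ of (1), all $W(u)$ lie on one ray. Hence
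$|W(G)|=\sum|W(u)|\ge c_0\|v(G)\|$.

(3) Let $E$ be $\sigma$-semistable. We claim that there are $x,y\in S$ with
\begin{equation}\label{envelope}
\phi_x\le\phi(E)\le\phi_y,\qquad
\psi_y\le\phi^-_\tau(E)\le\phi^+_\tau(E)\le\psi_x .
\end{equation}
Apply Lemma \ref{key} to the first $\tau$-HN factor $G$ of $E$. Since
$\Hom(G,E)\ne0$, we have $\phi(A_k)=\phi^-_\sigma(G)\le\phi(E)$. By the lemma,
$\phi^+_\tau(E)=\theta\le\psi(A_k)$. So $A_k$ provides $x$. In the same way, the
first $\sigma$-stable factor of the last $\tau$-HN factor of $E$ provides $y$.

Let $E,F$ be $\sigma$-stable with $\phi(E)\le\phi(F)$. Take $x$ for $E$ and $y$ for
$F$ as in \eqref{envelope}. Then $\phi_x\le\phi_y$, so
$\phi^+_\tau(E)-\phi^-_\tau(F)\le\psi_x-\psi_y\le\delta(\psi)$. Thus
$\Delta(\tau)\le\delta(\psi)$. The reverse inequality was noted above.

Finally, put $r=\sup|\psi-\phi|$. By \eqref{envelope}, every $\sigma$-semistable
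$E$ lies in $\cQ[\phi(E)-r,\phi(E)+r]$, so $d(\cP,\cQ)\le r$ by (P2). Conversely
$r\le d(\cP,\cQ)$, because $\psi(E)\in[\phi^-_\tau(E),\phi^+_\tau(E)]$ for every
$\sigma$-stable $E$.
\end{proof}

\section{Proof of Theorem \ref{A}}

For any $\tau=(W,\cQ)$ and $\tau'=(W',\cQ')$ we have
$\Delta(\tau')\le\Delta(\tau)+2d(\cQ,\cQ')$. So
$\Delta\colon\Stab_\Lambda(\cD)\to[0,\infty]$ is continuous and $N_\sigma$ is open.
By Lemma \ref{omega}, it remains to prove that $\Psi$ is a homeomorphism.

\smallskip\noindent\emph{$\Psi$ is a local homeomorphism.}
Let $\Psi(\tau)=(W,\psi)$, and let $s$ be the local section \eqref{section} through
this point. If $\tau'$ is close to $\tau$ and $\Psi(\tau')=(W',\psi')$, then the
definition of $\Psi$ gives
\[
\sup|\psi'-\psi|\le\Delta(\tau)+d(\cQ,\cQ')<1 .
\]
Hence $\Psi=s\circ\cZ$ near $\tau$, and both $s$ and $\cZ$ are local
homeomorphisms.

\smallskip\noindent\emph{$\Psi$ is injective.}
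Suppose $\Psi(\tau)=\Psi(\tau')=(W,\psi)$, and write
$\delta=\delta(\psi)=\Delta(\tau')$. Let $G$ be $\tau$-semistable of phase
$\theta$, with $\sigma$-stable factors $A_1,\dots,A_k$. By Lemma \ref{key}(3),
\begin{align*}
\phi^+_{\tau'}(A_j)&\le\phi^-_{\tau'}(A_1)+\delta\le\psi(A_1)+\delta\le\theta+\delta,\\
\phi^-_{\tau'}(A_j)&\ge\phi^+_{\tau'}(A_k)-\delta\ge\psi(A_k)-\delta\ge\theta-\delta .
\end{align*}
Thus $G\in\cQ'[\theta-\delta,\theta+\delta]$. By (P2), $d(\cQ,\cQ')\le\delta<1$ and
$\tau=\tau'$.

\smallskip\noindent\emph{$\Psi$ is surjective.}
The image is open and non-empty, and $\Omega_\sigma$ is connected. So it suffices
to show that the image is closed. Let $\omega$ lie in its closure, and let
$s\colon B\to\Omega_\sigma$ be a local section through $\omega$ over an open ball.
After shrinking $B$, there are constants $\delta_0<1$ and $c_0>0$ such that
\[
\delta\le\delta_0\quad\text{and}\quad\mu\cos(\pi\delta/2)\ge c_0\quad\text{on }s(B),
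\qquad\operatorname{diam}B<c_0 .
\]
The open set $s(B)$ contains a point $\Psi(\tau)$. By Theorem \ref{B}(2),
$c(\tau)\ge c_0$. So Lemma \ref{ball} gives a continuous section
$\tilde s\colon B\to\Stab_\Lambda(\cD)$ through $\tau$. Consider the non-empty set
\[
B'=\{W'\in B:\tilde s(W')\in N_\sigma\text{ and }\Psi(\tilde s(W'))=s(W')\}.
\]
It is open, because $N_\sigma$ and $s(B)$ are open and $\Psi$ is continuous. By
Theorem \ref{B}(3), $\Delta\circ\tilde s\le\delta_0$ on $B'$, and hence on the
closure of $B'$ in $B$. So $\tilde s$ maps this closure into $N_\sigma$, and
continuity of $\Psi$ shows that $B'$ is closed in $B$. Therefore $B'=B$, and
$\omega$ lies in the image. \qed

\section{Comparison with quadratic forms}

The next lemma says that a path is admissible as long as the two-body classes stay
away from the kernel of the central charge.

\begin{lemma}\label{crossing}
Let $W_t$, $0\le t\le T$, be a path starting at $Z$, with $\|W_t\|\le M$ and
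$\mu(W_t)\ge c_0>0$. Suppose that $|W_t(u)|\ge c_0\|u\|$ for every $t$ and every
two-body class $u$ for $\psi^t$. Then, for all $t$,
\[
\delta(\psi^t)\le\delta_0:=\tfrac2\pi\arccos(c_0^2/M^2)<1 .
\]
\end{lemma}

\begin{proof}
Let $\phi_x\le\phi_y$, and put $g(t)=\psi^t_x-\psi^t_y$. This function is
continuous and $g(0)\le0$. If it ever exceeds $\delta_0$, there are $s<t$ with
$g(s)=0$ and $\delta_0<g(t)<1$. Then
\[
u=\frac{v_x}{|W_t(v_x)|}+\frac{v_y}{|W_t(v_y)|}
\]
is a two-body class for $\psi^t$. Since $W_s(v_x)$ and $W_s(v_y)$ lie on the same
ray,
\[
M\|u\|\ge|W_s(u)|=\frac{|W_s(v_x)|}{|W_t(v_x)|}+\frac{|W_s(v_y)|}{|W_t(v_y)|}
\ge\frac{2c_0}M .
\]
Hence $2\cos(\pi g(t)/2)=|W_t(u)|\ge c_0\|u\|\ge2c_0^2/M^2$. This contradicts
$g(t)>\delta_0$.
\end{proof}

\begin{cor}\label{cones}
Let $C\subset\Lambda_\R$ be a closed cone, not necessarily convex, containing the
classes of all $\sigma$-stable objects. Let $U\subset\Hom(\Lambda,\C)$ be a
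connected open set containing $Z$. Assume that for every $W\in U$:
\begin{itemize}
\item[(i)] $C\cap\ker W=\{0\}$;
\item[(ii)] if $u,u'\in C$ and $W(u')\in\R_{>0}W(u)$, then $u+u'\in C$.
\end{itemize}
Let $X$ be the connected component of $\cZ^{-1}(U)$ containing $\sigma$. Then
$X\subset N_\sigma$, the map $X\to U$ is a covering, and for every $\tau\in X$ the
classes of all $\tau$-semistable objects lie in $C$.

The hypotheses hold for $C=\{Q\ge0\}$ and $U=U_Q$ whenever $Q$ supports $\sigma$.
In particular $U_{\sigma,Q}\subset N_\sigma$.
\end{cor}

\begin{proof}
Let $W_t$ be a path in $U$ starting at $Z$. By (i) and compactness, there is
$c_0>0$ with $|W_t(u)|\ge c_0\|u\|$ for all $t$ and all $u\in C$. If $(x,y)$ is
crossed for $\psi^t$, then $\psi^s_x=\psi^s_y$ for some $s\le t$. So (ii), applied
to $W_s$, shows that all two-body classes for $\psi^t$ lie in $C$. By
Lemma \ref{crossing} the path is admissible, and by Theorem \ref{A} it lifts to
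$N_\sigma$. By Theorem \ref{B}(1) and (ii), all semistable classes along the lift
lie in $C$.

Every point of $X$ is the endpoint of such a lift. By concatenating paths, we see
that the local homeomorphism of manifolds $X\to U$ has the path lifting property.
It is therefore a covering.

Now let $C=\{Q\ge0\}$ and $W\in U_Q$. Condition (i) is clear. For (ii), let $b$ be
the bilinear form of $Q$ and suppose $W(u')=\lambda W(u)$ with $\lambda>0$. Then
$Q(u'-\lambda u)\le0$, so $2\lambda b(u,u')\ge Q(u')+\lambda^2Q(u)\ge0$. Hence
$Q(u+u')\ge0$.
\end{proof}

\begin{example}\label{example}
We show that $N_\sigma$ can contain a non-empty open set disjoint from every
$U_{\sigma,Q}$. Let $\Lambda=\Z^6$ have basis $e_{jk}$, with $j\in\{-1,0,1\}$ and
$k\in\{0,1\}$. Put
\[
\phi_{jk}=\frac j{24}+\frac k2,\qquad\psi_{jk}=\frac{17j}{24}+\frac k2,\qquad
Z(e_{jk})=e^{i\pi\phi_{jk}},\qquad W(e_{jk})=e^{i\pi\psi_{jk}} .
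\]
Take any finite quiver with vertices $(j,k)$ whose arrows strictly increase $\phi$,
and let $\cD$ be its bounded derived category. The $\phi_{jk}$ lie in an interval
of length less than $1$, so a rotation of $Z$ is a stability function on the
category of representations. This gives a stability condition $\sigma$ with central
charge $Z$ in which the simple representations have phases $\phi_{jk}$. Every
non-zero representation contains the simple of largest phase in its support, so the
stable objects are exactly the shifts of the simples.

The spectrum is thus indexed by letting $k$ range over $\Z$, with the shift acting
by $k\mapsto k+2$. For fixed $k$, the grading $\psi$ preserves the order of the
phases. So
\[
\delta(\psi)=\psi_{1,0}-\psi_{-1,1}=\tfrac{11}{12}<1 .
\]
By Theorem \ref{A}, every $W'$ near $W$ is the central charge of a point of
$N_\sigma$. We claim that no form supporting $\sigma$ is negative definite on
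$\ker W'$.

The six vectors
\[
\bigl(W(e_{jk})\overline{Z(e_{jk})},\ W(e_{jk})Z(e_{jk})\bigr)
=\bigl(e^{2\pi ij/3},\ (-1)^ke^{3\pi ij/4}\bigr)
\]
span $\C^2$ over $\R$ and have sum zero. So for $W'$ near $W$ there are
$\lambda_{jk}>0$ with
\[
\sum\lambda_{jk}W'(e_{jk})\overline{Z(e_{jk})}=0=\sum\lambda_{jk}W'(e_{jk})Z(e_{jk}).
\]
Use the inner product for which the vectors $f_{jk}=\sqrt{\lambda_{jk}}\,e_{jk}$
are orthonormal. Then $(\ker Z)^\perp$ is spanned by
$\sum\operatorname{Re}Z(f_{jk})\,f_{jk}$ and
$\sum\operatorname{Im}Z(f_{jk})\,f_{jk}$. The two relations say that both vectors
lie in $\ker W'$. A form $Q$ that is negative definite on $\ker Z$ and on $\ker W'$
therefore has negative trace. But if $Q$ supports $\sigma$, its trace is
$\sum\lambda_{jk}Q(e_{jk})\ge0$. This proves the claim.
\end{example}

\section{Proof of Theorem \ref{C}}

\subsection*{Kronecker quivers}
Fix a field $\mathbf k$. Let $K_m$ be the quiver with two vertices and $m$ arrows
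from the first to the second. Let $X$ and $Y$ be the simple representations at the
source and at the sink, and suppose they are assigned classes in $\Lambda$. Let
$W(X)$ and $W(Y)$ be non-zero with phases $p$ and $q$, where $|p-q|<1$.

Choose $\beta$ with $p,q\in(\beta,\beta+1]$. Then $e^{-i\pi\beta}W$ is a stability
function on the finite length category of finite-dimensional representations. It
defines a pre-stability condition on $D^b(K_m)$ by \cite[Proposition 5.3]{Bri07}.
Adding $\beta$ to all phases gives a pre-stability condition $\kappa(W,p,q)$ with
central charge $W$, in which $X$ and $Y$ are stable of phases $p$ and $q$. It has
the support property by (P4). We need two facts.

\begin{itemize}
\item[(K1)] If $p\le q$, the only stable objects are the shifts of $X$ and $Y$.
Indeed, a representation either is a direct sum of copies of $X$, or contains $Y$,
whose phase is at least its own.
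\item[(K2)] If $p\ge q$ and $m=ab$ with $a,b\ge1$, there is a semistable
representation of dimension $(a,b)$. Take the one whose arrows form a basis of
$\Hom(\mathbf k^a,\mathbf k^b)$. A non-zero subrepresentation has dimension
$(0,b')$ or $(a',b)$ with $a'\le a$, so its phase is at most that of the whole
representation.
\end{itemize}

\subsection*{The construction}
Let $I$ be the set of triples $\nu=(x,y,m)$ with $x,y\in S$,
$\phi_x\le\phi_y<\phi_x+1$ and $m\ge1$. Put
\[
\cD^\sharp=\bigoplus_{\nu\in I}\cD_\nu,\qquad\cD_{(x,y,m)}=D^b(K_m).
\]
Objects have finitely many non-zero components, and there are no non-zero morphisms
between different summands. On $\cD_{(x,y,m)}$, give $X$ the class $v_x$ and $Y$
the class $v_y$, and take the stability condition
$\sigma_\nu=\kappa(Z,\phi_x,\phi_y)$.

Let $\sigma^\sharp$ be the direct sum of the $\sigma_\nu$: an object lies in a
given slice if all its components do. By (K1), and since every $(x,x,1)$ lies in
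$I$, the spectrum of $\sigma^\sharp$ is $S$. In particular
$c(\sigma^\sharp)=c(\sigma)>0$ and $\Omega_{\sigma^\sharp}=\Omega_\sigma$.

\subsection*{Proof of (2)}
Let $\tau\in N_{\sigma^\sharp}$ and $\Psi(\tau)=(W,\psi)$. Let $(x,y)$ be crossed
for $\psi$. Then $\phi_y<\phi_x+1$, since otherwise the pair $(x,y[-1])$ would give
$\delta(\psi)\ge1$. So $\nu=(x,y,ab)$ belongs to $I$.

The $\tau$-HN factors of an object of $\cD_\nu$ lie in $\cD_\nu$. Indeed, slices
are closed under direct summands, so projecting the HN filtration to any other
summand gives an HN filtration of zero. Thus $\tau$ restricts to a stability
condition $\tau_\nu$ on $\cD_\nu$.

Both $\tau_\nu$ and $\kappa(W,\psi_x,\psi_y)$ lie in $N_{\sigma_\nu}$. They have
the same image in $\Omega_{\sigma_\nu}$, namely $W$ with the restriction of $\psi$.
By Theorem \ref{A} for $\sigma_\nu$, they are equal. Now (K2) gives a
$\tau$-semistable object of class $av_x+bv_y$.

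\subsection*{Proof of (1)}
Suppose that a path $\tau_t=(W_t,\cQ_t)$ starting at $\sigma^\sharp$ leaves the
open set $N_{\sigma^\sharp}$, for the first time at $t=T$. By compactness and
Lemma \ref{ball}, there are constants with $\|W_t\|\le M$ and $c(\tau_t)\ge c_0>0$
on $[0,T]$.

For $t<T$ we have $\Psi(\tau_t)=(W_t,\psi^t)$, where $\psi^t$ is obtained by
continuation of phases. By (2), the inequality $|W_t(u)|\ge c_0\|u\|$ holds for
two-body classes with positive integer coefficients. By homogeneity and continuity
it holds for all two-body classes. In particular $\mu(W_t)\ge c_0$.
Theorem \ref{B}(3) and Lemma \ref{crossing} now give
\[
\Delta(\tau_t)=\delta(\psi^t)\le\tfrac2\pi\arccos(c_0^2/M^2)<1\qquad(t<T).
\]
By continuity $\Delta(\tau_T)<1$, a contradiction. So the connected set
$N_{\sigma^\sharp}$ is a whole component. The assertion about paths follows from
Lemma \ref{omega}. \qed

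\section{Proof of Theorem \ref{D}}\label{sec:stein}

The following facts are standard. We include the short proof.

\begin{lemma}\label{wall}
Let $E\in\cD$ be non-zero.
\begin{enumerate}
\item In $\Stab_\Lambda(\cD)$, the locus where $E$ is semistable is closed, and the
locus where $E$ is stable is open.
\item If $E$ is semistable but not stable for $\tau=(W,\cQ)$, then it has a
$\tau$-stable factor $E'$ with
\[
\frac{|W(E')|}{\|v(E')\|}\le\frac{|W(E)|}{\|v(E)\|},\qquad
|W(E')|\le|W(E)|-\ell c(\tau).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Closedness follows from the continuity of $\phi^\pm(E)$. For openness, suppose
that $E$ is $\sigma$-stable of phase $\phi$, but not stable for any term of a
sequence $\sigma_k\to\sigma$. Splitting off the first $\sigma_k$-stable factor
gives triangles $A_k\to E\to B_k$ with non-zero
$A_k,B_k\in\cP[\phi-\epsilon_k,\phi+\epsilon_k]$, where $\epsilon_k\to0$. By (P4),
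for large $k$ the central charges under $Z$ of the $\sigma$-HN factors of $A_k$ and
$B_k$ are uniformly bounded. By the support property, their classes lie in a finite
set. So for large $k$ their phases all equal $\phi$. Then $A_k,B_k\in\cP(\phi)$,
which contradicts the stability of $E$.

(2) The Jordan--H\"older factors $E_j$ satisfy $\sum|W(E_j)|=|W(E)|$ and
$\sum\|v(E_j)\|\ge\|v(E)\|$. So one of them satisfies the first inequality. There
are at least two factors, so the second inequality follows from (P3).
\end{proof}

\subsection*{The radius}
By Lemma \ref{ball}, $\rho(\sigma)\ge c(\sigma)$. Suppose
$c(\sigma)<R<\rho(\sigma)$. Let $W\mapsto\tau_W$ be the section through $\sigma$
over the closed ball $B$ of radius $R$ about $Z$, and put
$m=\ell\min_{W\in B}c(\tau_W)>0$. Consider the pairs $(W,E)$ such that $W\in B$,
the object $E$ is $\tau_W$-stable, and
\begin{equation}\label{good}
\|W-Z\|+\frac{|W(E)|}{\|v(E)\|}<R .
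\end{equation}
Such pairs exist with $W=Z$, since $c(\sigma)<R$. Choose one for which $|W(E)|$
exceeds the infimum over all such pairs by less than $m$. For $0\le t\le1$ put
\[
W_t=W-t\,W(E)\,\frac{\langle v(E),\,\cdot\,\rangle}{\|v(E)\|^2}.
\]
Then $W_t(E)=(1-t)W(E)$ and $\|W_t-W\|=t|W(E)|/\|v(E)\|$. So \eqref{good} holds
with $W_t$ in place of $W$, and in particular $W_t\in B$.

Since $W_1(E)=0$, the object $E$ is not stable at $t=1$. By Lemma \ref{wall}(1),
there is a first $t$ at which $E$ is not stable, and $E$ is semistable there.
Lemma \ref{wall}(2) gives a $\tau_{W_t}$-stable object $E'$ such that $(W_t,E')$
satisfies \eqref{good} and $|W_t(E')|\le|W(E)|-m$. This contradicts the choice of
$(W,E)$. Hence $\rho=c$.

\subsection*{Plurisubharmonicity}
Let $\mathbb D$ be the open unit disc. Let $z\mapsto\tau_z=(W_z,\cQ_z)$ be a
holomorphic map from a neighbourhood of $\overline{\mathbb D}$ to
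$\Stab_\Lambda(\cD)$. Let $p$ be a polynomial with
$-\log c(\tau_z)\le\operatorname{Re}p(z)$ on $\partial\mathbb D$. Since $c$ is
continuous, it suffices to prove the same inequality on $\mathbb D$. Put
\[
f(z)=|e^{p(z)}|\,c(\tau_z),\qquad h_E(z)=e^{p(z)}W_z(E),\qquad
m=\ell\min_{\overline{\mathbb D}}f>0 .
\]
We know that $f\ge1$ on $\partial\mathbb D$, and must show that $f\ge1$ on
$\mathbb D$.

Suppose not. Then there are pairs $(z,E)$ such that $z\in\mathbb D$, the object $E$
is $\tau_z$-stable, and $|h_E(z)|<\|v(E)\|$. Choose one for which $|h_E(z)|$
exceeds the infimum over all such pairs by less than $m$. The set
\[
O=\{w\in\mathbb D:E\text{ is $\tau_w$-stable}\}
\]
is open and contains $z$. On $\overline O$ the object $E$ is semistable, so the
holomorphic function $h_E$ has no zero there. The maximum principle for $1/h_E$
gives $w\in\partial O$ with
\[
|h_E(w)|\le|h_E(z)|<\|v(E)\| .
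\]
Since $E$ is $\tau_w$-semistable, this forces $f(w)<1$, and so $w\in\mathbb D$. As
$w\notin O$, the object $E$ is not $\tau_w$-stable. Lemma \ref{wall}(2) gives a
$\tau_w$-stable object $E'$ with
\[
|h_{E'}(w)|<\|v(E')\|,\qquad|h_{E'}(w)|\le|h_E(z)|-m .
\]
This contradicts the choice of $(z,E)$. Hence $-\log c$ is plurisubharmonic.

\subsection*{The Stein property}
Oka's theorem (\cite{Oka53}; see also \cite[Chapter 2]{JP00}) states the following.
Let $X$ be a connected Hausdorff complex manifold with a local biholomorphism to
$\C^n$, and let $\rho$ be its Euclidean boundary distance. If $-\log\rho$ is
plurisubharmonic, then $X$ is Stein.

A connected component of $\Stab_\Lambda(\cD)$, with the map $\cZ$, is such a
manifold. Its boundary distance is the function $\rho$ of the introduction. We have
shown that $-\log\rho=-\log c$ is plurisubharmonic, so the component is Stein. \qed

\end{document}
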